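# Non-invertible symmetry and the Macdonald index of $\mathcal N=4$ super Yang-Mills theory at finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Macdonald index of $\mathcal N=4$ $U(N)$ and $SU(N)$ super Yang-Mills theory with a duality or triality defect inserted, for every $N$. The answer is the usual matrix integral with one extra factor, which comes from fundamental bosons and fermions. The formula holds for an arbitrary twist parameter, so it counts Schur operators with all four quantum numbers and without cancellations. We prove it from the BRST definition of the vertex operator algebra. Using a recent generation theorem, we also show that the defect acts as the outer-automorphism at finite $N$, as conjectured by Maruyoshi, Moon and Song, and that the indices obey the fusion rules to all orders.

## 1 Introduction

At a self-dual coupling, S-duality of $\mathcal N=4$ super Yang-Mills (SYM) theory combines with a gauging of the one-form symmetry to give a non-invertible symmetry [1, 2]. An R-symmetry rotation makes the defect supersymmetric [3], so it can be inserted in the superconformal index. The resulting trace is hard to evaluate, because duality does not act on the elementary fields.

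Maruyoshi, Moon and Song [4] proposed that the defect acts by an outer-automorphism on the vertex operator algebra (VOA) of Schur operators [5]. They derived this for $SU(2)$ and at large $N$, and conjectured it for the remaining ranks. They obtained the twisted Schur and Macdonald indices through order $q^4$, for $N\le8$, by counting primaries.

Maruyoshi [6] then took the proposal as a working assumption and gave an integral for the twisted Schur index at any $N$, evaluating it for $N=2,3,4$. That integral is an Euler characteristic of the framed BRST complex of Arakawa, Kuwabara and Möller [7], which differs from the complex of the gauge theory. For the latter complex, He [8] has proved strong generation by the Casimir multiplets. This fixes the generators but not their relations, so it does not give the character.

In this paper we determine the twisted **Macdonald** index of the gauge theory for all $N$. The result is equation (2.5). To our knowledge, no finite-$N$ formula for this index was previously available. Its Schur limit also shows that the framed integral does compute the character of the gauge theory VOA.

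The difficulty is that the twist parameter counts ghost number, which the BRST charge does not conserve. We therefore need the dimension of each cohomology group, together with its $SU(2)_R$ filtration. We prove that the framed complex has cohomology only at ghost number zero, and that its conserved fermion number reproduces the ghost number of the gauge theory at each $R$-charge.

The paper is arranged as follows. Section 2 determines the action of the defect and states the formula, and Section 3 proves it. Section 4 gives a sum over partitions, compares with [4], and treats the fusion rules. We conclude in Section 5. Appendices A and B contain two operator computations.

## 2 Duality defect and the twisted Macdonald index

### 2.1 The Schur sector as BRST cohomology

We work with $G=U(N)$. Choose a Hermitian basis $e_A$ of $\mathfrak{gl}_N$ with $\mathrm{tr}\,e_Ae_B=\delta_{AB}$ and $[e_A,e_B]=f_{ABC}e_C$. The matter fields are adjoint bosons of weight $\frac12$,
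$$Y^i{}_j(z)X^k{}_l(w)\sim\frac{\delta^i_l\delta^k_j}{z-w},$$
with gauge currents $\mathcal J_\xi=-:\!\mathrm{tr}([\xi,X]Y)\!:$. The ghosts obey $\{b_{A,m},c_{B,n}\}=\delta_{AB}\delta_{m+n,0}$.

The relative complex $C$ is the $G$-invariant part of the Fock space of $X,Y,b,\partial c$. Its differential is
$$Q=\sum c_{A,-n}\mathcal J_{A,n}-\frac12\sum f_{ABC}\,c_{A,-m}c_{B,-n}b_{C,m+n},\tag{2.1}$$
where ghost zero modes are omitted. The VOA of the theory is $\mathcal V_N=H(C,Q)$ [5].

Let $n_X,n_Y,\dots$ count oscillators. Besides the conformal weight $h$, we use
$$2j=n_X-n_Y,\qquad 2r=n_c-n_b,\qquad 2R=n_X+n_Y+n_b+n_c .\tag{2.2}$$
The operator $Q$ does not have a definite $R$-degree, so $R$ induces a filtration on $\mathcal V_N$. This is the four-dimensional $SU(2)_R$ filtration [9, 10]. We define
$$\mathcal I_N(q,a,T;\omega)=\mathrm{Tr}_{\,\mathrm{gr}\mathcal V_N}(-1)^{2r}q^{h}a^{2j}T^{R-r}\omega^{2r}.\tag{2.3}$$
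At $\omega=1$ this is the Macdonald index [11]. The traces of the fields decouple, so $\mathcal I_{SU(N)}=\mathcal I_N/\mathcal I_1$.

### 2.2 Action of the defect at finite $N$

Let $\mathcal D$ be the supersymmetric defect of [4], normalized to fix the vacuum. It depends on a real parameter $\zeta$ and on $\omega=e^{2\pi i/k}$, with $k=4$ for duality and $k=6$ for triality. We use three standard physical properties.

1. $\mathcal D$ acts on $\mathcal V_N$ by an automorphism and commutes with $SU(2)_R$.
2. Duality multiplies the chiral supercharges by $\omega^{-1/2}$ [12], and $\mathcal D$ includes the R-symmetry rotation $\omega^{r+2\zeta j}$.
3. Duality leaves the scalar expectation values on the moduli space unchanged [12, 13].

We also use Theorem 1.1 of [8]: *for every $N\ge2$, the BRST cohomology for $\mathfrak{sl}_N$ is strongly generated, in all weights and ghost numbers, by the small $\mathcal N=4$ short multiplets of $\mathrm{tr}X^p$, $p=2,\dots,N$.*

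Put $A=\omega^{-2r-2\zeta j}\mathcal D$. As observed in [4], property 2 implies that $A$ commutes with $\mathfrak{psl}(2|2)$. A half-BPS operator is determined by its expectation value as a function on the moduli space. By property 3, duality therefore fixes $\mathrm{tr}X^p$, while the R-symmetry rotation multiplies it by $\omega^{\zeta p}$.

Thus $A$ fixes $\mathrm{tr}X^p$ and its whole multiplet. The generation theorem gives $A=1$, that is,
$$\mathcal D=\omega^{2r+2\zeta j}\quad\text{on all Schur operators.}\tag{2.4}$$
This includes the conjecture $c_p=1$ of [4]. The defect index is consequently (2.3) with $a\to a\omega^\zeta$.

### 2.3 The twisted index

Set
$$t=qT,\qquad x=t^{1/2}a,\qquad y=t^{1/2}a^{-1},$$
and write $(u;q)=\prod_{n\ge0}(1-uq^n)$ and $\theta(u;q)=(u;q)(q/u;q)$.

**Theorem.** *For every $N\ge1$ and arbitrary $\omega$,*
$$\boxed{\ \mathcal I_N=\frac1{N!}\oint\prod_{i=1}^N\frac{du_i}{2\pi iu_i}\,\frac{\theta(u_i/\omega;q)}{(u_i;q)(t/u_i;q)}\prod_{i\ne j}\Big(1-\frac{u_i}{u_j}\Big)\prod_{i,j=1}^N\frac{(qu_i/u_j;q)(tu_i/u_j;q)}{(xu_i/u_j;q)(yu_i/u_j;q)}\ }\tag{2.5}$$
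*Here $|q|,|x|,|y|<1$, and all $u_i$ run over a common circle with $|t|<|u_i|<1$.*

The coefficient of $q^ha^{2j}T^{R-r}\omega^{2r}$ is $(-1)^{2r}$ times the number of Schur operators with these charges. At $\omega=1$ the first factor becomes $(q/u_i;q)/(t/u_i;q)$, which is $1$ plus negative powers of $u_i$. The other factors are homogeneous of degree zero, so the ordinary Macdonald integral is recovered.

The theorem is a statement about the complex (2.1). Its proof uses neither the physical properties of Section 2.2 nor [8].

## 3 Derivation from the framed complex

Add a column $I$ and a row $J$ of bosons, and a column $\psi$ and a row $\chi$ of fermions. All have weight $\frac12$, and
$$J_i(z)I^k(w)\sim\frac{\delta_i^k}{z-w},\qquad \chi_i(z)\psi^k(w)\sim\frac{\delta_i^k}{z-w}.$$
The currents become
$$-\mathcal J_\xi=:\!\mathrm{tr}([\xi,X]Y)\!:+:\!J\xi I\!:+:\!(\xi\psi)^i\chi_i\!:\,.\tag{3.1}$$
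The new fields contribute levels $-1$ and $+1$, so (2.1) remains nilpotent on invariants. We call the resulting relative complex $\tilde C$. This is the field content of [7], where a vanishing theorem is proved for the corresponding sheaf on the Hilbert scheme; see also [14]. We need the complex itself, before any localization.

We give $I$ and $J$ the $R$-charge $\frac12$, and give $\psi$ and $\chi$ the $R$-charge **zero**. The fermion number $\nu=n_\psi-n_\chi$ commutes with $Q$. Invariance under the center of $G$ gives
$$\nu=n_J-n_I.\tag{3.2}$$
Every subspace of fixed weight $h$ is finite dimensional, so all spectral sequences below converge.

### 3.1 The $R$-grading

On both $C$ and $\tilde C$ we have $Q=Q_++Q_-$, where $Q_\pm$ changes $R$ by $\pm\frac12$.

**Lemma 1.** *On either complex there is a positive Hermitian product, with orthogonal $R$-eigenspaces, such that*
$$\{Q,Q^\dagger\}=2\{Q_+,Q_+^\dagger\}.\tag{3.3}$$

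For $C$ this is part of the Hodge theory of Beem and Garner [10], which builds on [15]. Appendix A adapts the argument to include our fermions of $R$-charge zero.

The kernel $\mathcal H$ of (3.3) represents both $H(Q)$ and $H(Q_+)$. It is graded by $R$, and the orthogonal projection onto it commutes with $R$. Hence
$$\mathrm{gr}\,H(Q)\cong\mathcal H\cong H(Q_+),\tag{3.4}$$
compatibly with all charges.

### 3.2 Vanishing at nonzero ghost number

**Lemma 2.** *$H(\tilde C,Q)$ is concentrated at ghost number zero.*

*Proof.* Split $\mathcal J=\mathcal J^L+\mathcal J^R$ as follows. For $\xi\in\mathfrak{sl}_N$, the current $\mathcal J^L_\xi$ consists of the $\mathrm{tr}(\xi XY)$ term and the $J\xi I$ term of (3.1). For $\xi=1$, it consists of the $JI$ term alone. The two sets of currents commute. The first generates $\widehat{\mathfrak{sl}}_N$ at level $-N-1$, together with a Heisenberg algebra of nonzero level.

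*Weyl modules at this level are irreducible.* We use Jantzen's sum formula for generalized Verma modules, in its Kac-Moody form [16]. At level $\kappa-N$ with $\kappa\neq0$, the Jantzen filtration of the Weyl module $V_\lambda$ satisfies
$$\sum_{i\ge1}\mathrm{ch}\,V_\lambda^{(i)}=\sum_{\alpha}\ \sum_{\substack{m,n\ge1\\(\lambda+\rho,\alpha)+n\kappa=m}}q^{mn}\,W(\lambda-m\alpha).$$
Here $V_\lambda^{(1)}$ is the maximal proper submodule and $\alpha$ runs over the roots of $\mathfrak{sl}_N$. The function $W(\mu)$ is the Weyl module character, extended antisymmetrically in $\mu+\rho$.

At $\kappa=-1$ the constraint is $m+n=(\lambda+\rho,\alpha)$. The reflection $s_\alpha$ then exchanges $\lambda+\rho-m\alpha$ with $\lambda+\rho-n\alpha$. The terms $(m,n)$ and $(n,m)$ cancel, so $V_\lambda^{(1)}=0$. Heisenberg Fock modules are irreducible as well.

*Decomposition of the matter.* Let $V$ be any of these irreducible modules for $\mathcal J^L$, and let $\mathfrak n_\pm$ be the positive and negative modes. Then $V$ is free over $U(\mathfrak n_-)$. It is isomorphic to its contragredient, so it is also cofree over $U(\mathfrak n_+)$. Thus
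$$H_{i}(\mathfrak n_-,V)=H^{i}(\mathfrak n_+,V)=0\qquad(i>0).\tag{3.5}$$

Let $M$ be the matter Fock space and $M'$ the $\mathcal J^L$-submodule generated by $M^{\mathfrak n_+}$. Then $M'$ is a direct sum of modules $V$. By (3.5), an $\mathfrak n_+$-invariant vector of $M/M'$ lifts to an invariant vector of $M$, and so vanishes. Since weights are bounded below, $M=M'$. We obtain
$$M=\bigoplus_V V\otimes M_V,$$
with $\mathcal J^R$ acting on $M_V$.

*Vanishing.* We now apply the argument of [15] to each summand. Filter the complex by the depth in $V$ plus the total weight of the $c$ oscillators. No term of (2.1) lowers this number. The terms that preserve it give the first page
$$\big(H^\bullet(\mathfrak n_+,V)\otimes H_\bullet(\mathfrak n_-,M_V)\big)^G .$$
By (3.5), this lies at ghost number $\le0$. Filtering with the depth in $M_V$ instead gives
$$\big(H^\bullet(\mathfrak n_+,M_V)\otimes H_\bullet(\mathfrak n_-,V)\big)^G,$$
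which lies at ghost number $\ge0$. $\square$

### 3.3 The odd zero mode

The odd current $\Theta=J\psi$ has regular OPE with $\mathcal J$. Its zero mode $\Theta_0$ therefore anticommutes with $Q$.

**Lemma 3.** *$\Theta_0$ acts as zero on $H(\tilde C,Q)$.*

*Proof.* Let $K=(I,XI,\dots,X^{N-1}I)$. Adjoin $(\det K)^{-1}$ to the free fields, as in [17], and call the resulting relative complex $\tilde C_{\rm loc}$. This open set, and the odd coordinates below, were used for the free field realization in [7]. We show that $H(\tilde C)$ embeds in $H(\tilde C_{\rm loc})$, and that $\Theta_0$ vanishes there.

*The vacuum survives localization.* There is a second grading preserved by $Q$, in which $X,I,\psi$ have weight $0$ and $Y,J,\chi,b,\partial c$ have weight $1$. Its weight-zero subspace contains no ghosts. The vacuum is therefore not exact in $\tilde C_{\rm loc}$.

*The map $H(\tilde C)\to H(\tilde C_{\rm loc})$ is injective.* For $v,v'\in\tilde C$ of the same weight $h$, define
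$$\langle v',v\rangle\,|0\rangle=\sum_{k\ge0}\frac1{k!}\,(L_1^kv')_{(2h-k-1)}\,v .\tag{3.6}$$
Up to a phase, this is the invariant bilinear form [18]. It is nondegenerate on the free fields, and hence on their $G$-invariants.

Since $Q$ is a derivation commuting with $L_1$, applying it to (3.6) gives $\langle Qv',v\rangle=\pm\langle v',Qv\rangle$. The form is thus nondegenerate on cohomology. By (3.6), every nonzero graded ideal of $H(\tilde C)$ contains the vacuum. The kernel of the map is a graded ideal that does not contain the vacuum, so it is zero.

*After localization, $\Theta$ is a total derivative in cohomology.* Define odd invariant functions $\phi_k$ and a matrix $\Phi$ by
$$\psi=\sum_{k=0}^{N-1}\phi_kX^kI,\qquad \Phi=\sum_{k=0}^{N-1}\phi_kX^k .$$
Appendix B proves
$$\Theta+\partial\,\mathrm{tr}\,\Phi=Q\sum_{k=0}^{N-1}:\!\phi_k\,\mathrm{tr}(X^kb)\!:\,.\tag{3.7}$$
A derivative has vanishing zero mode, so $\Theta_0$ acts trivially on $H(\tilde C_{\rm loc})$. Injectivity completes the proof. $\square$

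### 3.4 Removing the framing

The operator $\Theta_0$ has components of $R$-degree $\pm\frac12$. The component of degree $+\frac12$ is
$$\delta=\sum_{s\in\frac12+\mathbb Z_{\ge0}}J_{i,-s}\,\frac{\partial}{\partial\chi_{i,-s}} .$$
It satisfies $\delta^2=0$. The top component of $\{Q,\Theta_0\}=0$ gives $\{Q_+,\delta\}=0$.

We thus have a double complex $(\tilde C,Q_+,\delta)$ with total degree $d=2r+\nu$. Both differentials preserve $h$, $j$ and $R-d/2$. We compute its cohomology in two ways.

**Taking $\delta$ first.** This is a Koszul differential, and it removes all $J$ and $\chi$ oscillators. By (3.2), invariant states without $J$ and $\chi$ contain no $I$ or $\psi$ either. Hence $H(\tilde C,\delta)=C$, concentrated at $\nu=0$.

On a state of $C$, the framed $Q_+$ differs from the unframed one only by terms that create an $IJ$ pair. These lie in the $\delta$-acyclic part. The total cohomology is therefore $H(C,Q_+)$, with $d$ equal to the ghost number.

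**Taking $Q_+$ first.** By Lemmas 1 and 2, $H(\tilde C,Q_+)\cong\mathcal H$ lies at ghost number zero. The total cohomology is thus the cohomology of the map that $\delta$ induces on this space.

This map vanishes. Indeed, let $v\in\mathcal H$ have definite $R$. By Lemma 3, $\Theta_0v$ is $Q$-exact, so it is orthogonal to $\mathcal H$. Since $\mathcal H$ is graded by $R$, the component $\delta v$ is separately orthogonal to $\mathcal H$. It is also $Q_+$-closed, and is therefore $Q_+$-exact.

Comparing the two computations and using (3.4), we find
$$\mathrm{gr}\,\mathcal V_N\big|_{2r=d}\ \cong\ H^0(\tilde C,Q_+)\big|_{\nu=d},\tag{3.8}$$
with $h$, $j$ and $R$ preserved.

The operator $Q_+$ conserves $\nu$, and its cohomology lies at ghost number zero. The trace (2.3) is therefore an Euler characteristic:
$$\mathcal I_N=\mathrm{Tr}_{\tilde C}\,(-1)^{2r+\nu}q^ha^{2j}\,T^{R-d/2}\,\omega^{\nu}.\tag{3.9}$$
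By (3.2),
$$R-\frac d2=\frac{n_X+n_Y}{2}+n_b+n_I .$$

Let $z_i$ be the gauge fugacities and put $u_i=q^{1/2}/z_i$. The letters contribute as follows, with an additional factor $q$ for each derivative.

| Letter | $X$ | $Y$ | $\partial c$ | $b$ | $J_i$ | $I^i$ | $\chi_i$ | $\psi^i$ |
|---|---|---|---|---|---|---|---|---|
| Weight | $x$ | $y$ | $-q$ | $-t$ | $u_i$ | $t/u_i$ | $-u_i/\omega$ | $-q\omega/u_i$ |

The first four letters are in the adjoint representation. Taking the plethystic exponential and integrating with the Haar measure gives (2.5). This proves the theorem. $\square$

## 4 Evaluation and fusion rules

### 4.1 Sum over partitions

Let $P_\lambda$ and $Q_\lambda$ be the Macdonald functions with parameters $(q,x)$. Square brackets denote plethystic substitution, and we set
$$\alpha=\frac{1-\omega^{-1}}{1-x},\qquad \beta=\frac{t-q\omega}{1-x}.$$
The Cauchy identity [19, VI.4] gives
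$$\prod_{i,j}\frac{(tu_i/u_j;q)}{(yu_i/u_j;q)}=\sum_\mu y^{|\mu|}Q_\mu(u)P_\mu(u^{-1}),$$
$$\prod_i\frac{(u_i/\omega;q)}{(u_i;q)}=\sum_\sigma Q_\sigma(u)P_\sigma[\alpha],\qquad \prod_i\frac{(q\omega/u_i;q)}{(t/u_i;q)}=\sum_\sigma P_\sigma(u^{-1})Q_\sigma[\beta].$$

Multiplication by the second series sends $Q_\mu$ to $\sum_\lambda P_{\lambda/\mu}[\alpha]Q_\lambda$. Multiplication by the third sends $P_\mu$ to $\sum_\lambda Q_{\lambda/\mu}[\beta]P_\lambda$ [19, VI.7]. The remaining part of the integrand is $(q;q)^N/(x;q)^N$ times the Macdonald weight. Orthogonality and the norm formula [19, VI.9] yield
$$\mathcal I_N=\sum_{\substack{\mu\subseteq\lambda\\ \ell(\lambda)\le N}}y^{|\mu|}P_{\lambda/\mu}[\alpha]\,Q_{\lambda/\mu}[\beta]\prod_{i=1}^N\frac{(q^{\lambda_i+1}x^{N-i};q)}{(q^{\lambda_i}x^{N-i+1};q)} .\tag{4.1}$$
Each term is of order $y^{|\mu|}q^{|\lambda|-|\mu|}$ at fixed $a$ and $T$, so finitely many terms contribute at each order in $q$. At $\omega=1$ only $\mu=\lambda$ survives, and (4.1) reduces to Hatsuda's formula for the untwisted index [20].

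### 4.2 Large-$N$ limit

At large $N$, the integral (2.5) is Gaussian in the traces of the holonomy. Its adjoint, fundamental and antifundamental letter indices are
$$i_{\rm adj}=1-\frac{(1-x)(1-y)}{1-q},\qquad i_{\rm f}=\frac{1-\omega^{-1}}{1-q},\qquad i_{\bar{\rm f}}=\frac{t-q\omega}{1-q}.$$
The last two multiply the untwisted answer by $\mathrm{PE}[i_{\rm f}\,i_{\bar{\rm f}}/(1-i_{\rm adj})]$. This gives
$$\mathcal I_\infty=\mathrm{PE}\left[\frac{(1-q\omega)(1-t/\omega)}{(1-q)(1-x)(1-y)}-\frac1{1-q}\right].$$
After division by $\mathcal I_1$, this is the twisted supergravity index of [4]. For this comparison and the next, note that the Macdonald series of [4] use $\omega^{-1}$ in place of our $\omega$.

### 4.3 $U(1)$ and $SU(2)$

Write $(u;q)_n=(u;q)/(uq^n;q)$. Ramanujan's ${}_1\psi_1$ sum reads
$$\frac{\theta(u/\omega;q)}{(u;q)(t/u;q)}=\frac{(q\omega;q)(t/\omega;q)}{(q;q)(t;q)}\sum_{n\in\mathbb Z}\frac{(1/\omega;q)_n}{(t/\omega;q)_n}\,u^n .$$
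For $N=1$ we obtain the free answer,
$$\mathcal I_1=\frac{(q\omega;q)(t/\omega;q)}{(x;q)(y;q)} .$$
For $N=2$ we obtain
$$\mathcal I_{SU(2)}=\mathcal I_1\left[m_0+2\sum_{n\ge1}m_n\prod_{k=0}^{n-1}\frac{(1-q^k/\omega)(t-q^{k+1}\omega)}{(1-q^kt/\omega)(1-q^{k+1}\omega)}\right],$$
where
$$m_n=\frac12\oint\frac{du}{2\pi iu}\,u^n\prod_\pm\frac{(u^{\pm1};q)(tu^{\pm1};q)}{(xu^{\pm1};q)(yu^{\pm1};q)} .$$

Put $H_n=\sum_{k=0}^nx^ky^{n-k}$. Expanding the integrand gives
$$1+\frac{2m_1}{m_0}=H_1-q-tH_1+O(q^2),\qquad \frac{2m_2}{m_0}=-H_1+O(q),$$
and $\mathcal I_{SU(2)}|_{\omega=1}=1+H_2+O(q^{3/2})$. It follows that
$$\mathcal I_{SU(2)}-\mathcal I_{SU(2)}\big|_{\omega=1}=\Big(q+t-q\omega-\frac t\omega\Big)(H_1+qH_1+H_3)+O(q^3).$$
This agrees with the count of primaries in [4]. In particular, the $\omega$-dependent term of order $q^2$ that is present at large $N$ is correctly absent.

### 4.4 Fusion rules and the charged index

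On local operators, the fusion rules of [4] say that two duality defects, or three triality defects, give charge conjugation $\mathcal C$ times an R-symmetry rotation. Both products have $\omega=-1$. After the common flavor rotation is absorbed into $a$, the required identity is
$$\mathcal I_{SU(N)}\big|_{\omega=-1}=\mathrm{Tr}_{C_{\mathfrak{sl}_N}}\,(-1)^{2r}\,\mathcal C\,(-1)^{2j}q^ha^{2j}T^{R-r}.\tag{4.2}$$
The right-hand side is the charged index [21, 22], an orthogonal or symplectic matrix integral. In [4], the identity was checked through $q^4$ for $N\le8$.

Charge conjugation maps every letter to minus its transpose, and commutes with $Q$ and $R$. It fixes the $\mathcal N=4$ currents, so it acts as $(-1)^p$ on the multiplet of $\mathrm{tr}X^p$. On that multiplet, $2j+2r\equiv p \pmod 2$.

By the generation theorem [8], $\mathcal C(-1)^{2j}=(-1)^{2r}$ on the whole VOA. Lemma 1 allows us to evaluate the right-hand side of (4.2) on $\mathrm{gr}\,H(Q)$, where it becomes the left-hand side. Thus (4.2) holds for all $N$ and to all orders, and it equates the $U(N)$ integral (2.5) at $\omega=-1$, divided by $\mathcal I_1$, with the charged integral.

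## 5 Conclusions and discussions

We have shown that a duality defect enters the Macdonald index through the single factor $\theta(u/\omega;q)/[(u;q)(t/u;q)]$ for each eigenvalue. Formula (2.5) is a theorem about the BRST complex of the gauge theory. Its interpretation as a defect index uses, in addition, the properties of duality listed in Section 2.2 and the generation theorem of [8].

We used the $R$-filtration inherited from four dimensions. We have not proved that it equals the filtration by generator weights used in [4], although the indices agree in the comparisons above. The isomorphism (3.8) is one of graded vector spaces, and we make no claim about its compatibility with the OPE.

The proof of Lemma 2 uses the left and right actions on $\mathfrak{gl}_N$, so other gauge algebras will need a different argument. It would also be interesting to know whether a similar framing computes the full superconformal index with the defect inserted.

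## A Proof of Lemma 1

**Decomposition of $Q$.** For $n>0$, the mode $\mathcal J_n$ has components of $R$-degree $0$ and $-1$, while $\mathcal J_{-n}$ has components of degree $0$ and $+1$. The fermion currents have degree $0$. A ghost mode of index $n$ has degree $-\frac12\,\mathrm{sgn}\,n$, and the three ghost indices in the cubic term sum to zero. Hence $Q$ has only the degrees $\pm\frac12$.

**The Hermitian product.** For each conjugate pair $(\gamma,P)$ among $(X,Y)$ and $(I,J)$, and for $s>0$, set
$$\gamma_{-s}^\dagger=P_s,\qquad P_{-s}^\dagger=-\gamma_s .$$
For the odd fields, set
$$\psi_s^\dagger=\chi_{-s},\qquad b_n^\dagger=|n|\,c_{-n},\qquad c_n^\dagger=b_{-n}/|n| .$$
This defines a positive, $G$-invariant product. The degree-zero part of $\mathcal J_{A,n}$ is adjoint to that of $\mathcal J_{A,-n}$. The parts of degree $\pm1$ are adjoint up to a minus sign.

For an operator $O$ of $R$-degree $\epsilon$, put $O^*=e^{-i\pi\epsilon}O^\dagger$. This extends to an antilinear anti-automorphism, with
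$$\mathcal J_{A,n}^*=\mathcal J_{A,-n},\qquad b_n^*=in\,c_{-n},\qquad c_n^*=\frac in\,b_{-n}.$$
The structure constants are imaginary and totally antisymmetric. We therefore find $Q^*=-iQ'$, where
$$Q'=-\sum\frac1n\,b_{A,-n}\mathcal J_{A,n}+\frac12\sum f_{ABC}\frac{m+n}{mn}\,b_{A,-m}b_{B,-n}c_{C,m+n}.$$

**The identities.** The operator $Q'$ is the image of $Q$ under the automorphism $c_n\mapsto b_n/n$, $b_n\mapsto-nc_n$ of the ghost Fock space. Hence $Q'^2=0$ on invariants.

Next consider the derivation $b_n\mapsto nc_n$, $c_n\mapsto0$, which is implemented by a $G$-invariant ghost bilinear. It sends $Q'$ to
$$\sum c_{A,-n}\mathcal J_{A,n}-\sum f_{ABC}\frac{n}{m+n}\,c_{A,-m}c_{B,-n}b_{C,m+n}.$$
Symmetrizing in $m$ and $n$ replaces the fraction by $\frac12$, so this equals $Q$. Applying the derivation to $Q'^2=0$ gives $\{Q,Q'\}=0$.

Finally, $Q'=Q_+^\dagger-Q_-^\dagger$. The three $R$-components of $\{Q,Q'\}=0$ are
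$$\{Q_+,Q_-^\dagger\}=0,\qquad \{Q_+,Q_+^\dagger\}=\{Q_-,Q_-^\dagger\},\qquad \{Q_-,Q_+^\dagger\}=0 .$$
Together they imply (3.3).

## B Proof of identity (3.7)

Let $\gamma^\alpha$ run over the components of $X,I,\psi$, and let $P_\alpha$ be the conjugate components of $Y,J,\chi$. For functions $F$ and $F'$ of the $\gamma^\alpha$, the free OPE gives
$$F_{(-1)}\big(P_{\alpha(-1)}F'\big)=(-1)^{|F||\alpha|}\left[P_{\alpha(-1)}(FF')-\partial\Big(\frac{\partial F}{\partial\gamma^\alpha}\Big)F'\right].\tag{B.1}$$
In this notation,
$$-\mathcal J_\xi=(Y^j{}_i)_{(-1)}[\xi,X]^i{}_j+J_{i(-1)}(\xi I)^i-\chi_{i(-1)}(\xi\psi)^i .$$

**The variation of $\mathrm{tr}(X^kb)$.** Put $F_A=\mathrm{tr}(e_AX^k)$. From (2.1),
$$Q\,\mathrm{tr}(X^kb)=\mathcal J_{A(-1)}F_A=F_{A(-1)}\mathcal J_A .$$
The second equality holds because $\mathcal J_{A(0)}F_A=-\mathrm{tr}(e_A[e_A,X^k])=0$.

Now apply (B.1). The term containing $Y$ vanishes because $[X^k,X]=0$. Using $\sum_Ae_AZe_A=\mathrm{tr}Z$, the ordering correction is, up to sign,
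$$\sum_{p+s=k-1}\mathrm{tr}\big(\partial(X^se_AX^p)\,[e_A,X]\big)=\sum_{p+s=k-1}\Big[\mathrm{tr}\big(X\partial(X^s)\big)\,\mathrm{tr}X^p+\mathrm{tr}X^{s+1}\,\partial\,\mathrm{tr}X^p-(p\leftrightarrow s)\Big]=0 .$$
Therefore
$$-Q\,\mathrm{tr}(X^kb)=U_k,\qquad U_k:=J_{i(-1)}(X^kI)^i-\chi_{i(-1)}(X^k\psi)^i .$$

**Multiplication by $\phi_k$.** Each $\phi_k$ is an invariant function of the $\gamma^\alpha$, so it is $Q$-closed. It is odd, so the right-hand side of (3.7) equals $\sum_k\phi_{k(-1)}U_k$.

Let $\ell_k$ be the rows of $K^{-1}$, so that $\phi_k=\ell_k\psi$. Differentiating $\psi=\Phi I$ gives
$$\frac{\partial\phi_k}{\partial\psi^i}=(\ell_k)_i,\qquad \frac{\partial\phi_k}{\partial I^i}=-(\ell_k\Phi)_i .$$
The matrix $\Phi$ is a polynomial in $X$ with odd coefficients. Hence it commutes with $X$, and $\Phi\psi=\Phi^2I=0$. Using (B.1) again,
$$\sum_k\phi_{k(-1)}U_k=J\psi+\sum_k\Big[\partial(\ell_k\Phi)\,X^kI-(\partial\ell_k)\,\Phi X^kI\Big]=\Theta+\sum_k\ell_k(\partial\Phi)X^kI .$$
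The last sum is $\mathrm{tr}(K^{-1}\partial\Phi\,K)=\partial\,\mathrm{tr}\,\Phi$, which proves (3.7).
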